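\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\per}{\operatorname{Per}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Nonlocal phase transitions via level sets]
{First-order expansion of a nonlocal \\ phase transition energy via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


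\begin{document}

\begin{abstract}
We give a short, self-contained proof of the first-order asymptotic development, due to Dipierro, Patrizi, Valdinoci and Vaughan, of the fractional Allen--Cahn energy with a prescribed exterior datum.

For~$s\in\left[\frac12,1\right)$, in dimension one, the first-order term is the perimeter plus a boundary penalization. We obtain the sharp lower bound for both from one elementary inequality for pairs of level sets. No layer solution, regularity theory, interpolation lemma or rearrangement theorem is used. The argument also removes the sign constraint near the boundary imposed in the original result, and shows that for~$s=\frac12$ the penalization is twice the square of the jump.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sharp interfaces and boundary penalization}

This paper concerns the behavior as~$\eps\searrow0$ of the energy
\[
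\E_\eps(u):=\eps\left[\tilde a_\eps\,u(Q_\Omega)+\tilde b_\eps\int_\Omega W(u(x))\,dx\right]
\]
among functions that agree with a Lipschitz datum~$g:\R^n\to[-1,1]$ outside a bounded domain~$\Omega\subset\R^n$. Here~$s\in(0,1)$, $Q_\Omega:=\R^{2n}\setminus(\Omega^c\times\Omega^c)$,
\[
u(A):=\iint_A\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,\qquad u(A_1,A_2):=u(A_1\times A_2),
\]
and
\[
(\tilde a_\eps,\tilde b_\eps):=\begin{cases}
(1,\ \eps^{-2s})&\text{if }s\in\left(0,\frac12\right),\\
(|\ln\eps|^{-1},\ (\eps|\ln\eps|)^{-1})&\text{if }s=\frac12,\\
(\eps^{2s-1},\ \eps^{-1})&\text{if }s\in\left(\frac12,1\right).
\end{cases}
\]
The potential~$W:\R\to[0,+\infty)$ is continuous and vanishes exactly at~$\pm1$.

Savin and Valdinoci~\cite{SV} computed the $\Gamma$-limit of~$\E_\eps/\eps$ without an exterior condition. Dipierro, Patrizi, Valdinoci and Vaughan~\cite{DPVV} determined the effect of the datum~$g$. Our aim is a simpler proof of their expansion, which covers two settings:
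\begin{itemize}
\item[(A)] $s\in\left(0,\frac12\right)$, $n\ge1$, $\Omega$ is of class~$C^2$, and~$\kappa=0$;
\item[(B)] $s\in\left[\frac12,1\right)$, $n=1$, $\Omega=(\bar x_1,\bar x_2)$, and~$\kappa\in\left[0,\frac{|\Omega|}2\right)$.
\end{itemize}
The parameter~$\kappa$ encodes a sign constraint. In setting~(B), a measurable function~$u$ belongs to~$Y_\kappa$ if, for each~$k=1,2$,
\[
\text{either}\quad u\ge g(\bar x_k)\ge0\ \text{ a.e. in }\Omega\cap B_\kappa(\bar x_k)
\quad\text{or}\quad u\le g(\bar x_k)\le0\ \text{ a.e. in }\Omega\cap B_\kappa(\bar x_k).
\]
In both settings, $Y_0$ consists of all measurable functions. Let~$X$ be the space of measurable functions on~$\R^n$ that are integrable in~$\Omega$, with the convergence of~$L^1(\Omega)$, and set
\[
X_g:=\{u\in X:\ u=g\text{ a.e. in }\Omega^c,\ u-g\in H^s(\R^n)\},\qquad
m_\eps^\kappa:=\inf_{X_g\cap Y_\kappa}\E_\eps.
\]

We now define the limit functional~$\F^{(1)}$ on~$X$. In setting~(A),
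\[
\F^{(1)}(u):=u(\Omega,\Omega)+2\iint_{\Omega\times\Omega^c}\frac{|u(x)-g(y)|^2}{|x-y|^{n+2s}}\,dx\,dy
\]
if~$|u|=1$ a.e. in~$\Omega$, and~$\F^{(1)}(u):=+\infty$ otherwise.

In setting~(B), for~$A\subset\R$ we write~$\G_s(w,A):=w(Q_A)+\int_AW(w)\,dx$. Given~$\sigma\in\{\pm1\}$ and~$\gamma\in[-1,1]$, let~$\PP(\sigma,\gamma)$ be the set of monotone Lipschitz functions on~$\R$ that equal~$\sigma$ near~$-\infty$ and~$\gamma$ in~$\R^+$. We call them \emph{profiles}, and put
\begin{equation}\label{Psi}
\Psi(\sigma,\gamma):=\begin{cases}
\displaystyle\inf_{w\in\PP(\sigma,\gamma)}\G_s(w,\R^-)&\text{if }s\in\left(\frac12,1\right),\\[2mm]
2(\sigma-\gamma)^2&\text{if }s=\frac12.
\end{cases}
\end{equation}
We also let~$c_\star:=\Psi(-1,1)$, which equals~$\Psi(1,-1)$ by reflection and translation. If~$u\in Y_\kappa$ and~$u=\chi_E-\chi_{E^c}$ a.e. in~$\Omega$ with~$\per(E,\Omega)<+\infty$, we set
\[
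\F^{(1)}(u):=c_\star\per(E,\Omega)+\sum_{k=1}^2\Psi\big(u(\bar x_k),g(\bar x_k)\big),
\]
where~$u(\bar x_k)$ is the trace from inside~$\Omega$. Otherwise~$\F^{(1)}(u):=+\infty$.

\begin{theorem}\label{THM:min}
In settings~{\rm(A)} and~{\rm(B)},
\[
m_\eps^\kappa=\eps\,m_1^\kappa+o(\eps),\qquad\text{where}\quad m_1^\kappa:=\inf_X\F^{(1)}<+\infty.
\]
In setting~{\rm(B)}, $c_\star$ and~$\Psi$ depend only on~$s$ and~$W$, and~$0<\Psi(\sigma,\gamma)<+\infty$ whenever~$\gamma\ne\sigma$.
\end{theorem}

This contains Theorems~1.1 and~1.2 of~\cite{DPVV}. There, $W$ is of class~$C^2$ with~$W''(\pm1)>0$ and, in setting~(B), $\kappa>0$ and~$|g|<1$ on~$\partial\Omega$.

In~\cite{DPVV}, $\Psi$ is defined as the energy of a minimal layer in a half-line. The next result shows that this agrees with~\eqref{Psi}. It is not used in the proof of the expansions. For~$\gamma\in(-1,1)$, let~$X_\gamma$ be the set of measurable~$w:\R\to[-1,\gamma]$ with~$w=\gamma$ in~$\R^+$ and~$w(-\infty)=-1$. We call~$w\in X_\gamma$ a \emph{minimizer} if, for all~$R>0$, the energy~$\G_s(w,(-R,0))$ is finite and minimal among the elements of~$X_\gamma$ that agree with~$w$ outside~$(-R,0)$.

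\begin{theorem}\label{THM:layer}
Let~$s\in\left[\frac12,1\right)$ and~$\gamma\in(-1,1)$, and suppose that~$W\in C^2(\R)$ with~$W''(\pm1)>0$. Then~$X_\gamma$ contains exactly one minimizer~$w_0$.

In~$\R^-$, it is strictly increasing, takes values in~$(-1,\gamma)$, satisfies~$w_0(x)+1\le C|x|^{-2s}$, and is a weak solution of~$(-\Delta)^sw_0+W'(w_0)=0$. Moreover,
\begin{equation}\label{value}
\Psi(-1,\gamma)=\begin{cases}
\displaystyle\G_s(w_0,\R^-)=\min_{w\in X_\gamma}\G_s(w,\R^-)&\text{if }s\in\left(\frac12,1\right),\\[2mm]
\displaystyle\lim_{R\to+\infty}\frac{\G_s(w_0,(-R,0))}{\ln R}&\text{if }s=\frac12.
\end{cases}
\end{equation}
\end{theorem}

The normalization of~$(-\Delta)^s$ is fixed in Section~\ref{sec:layer}. The statement for~$\Psi(1,\gamma)$ follows by changing the sign of the functions.

\subsection{Asymptotic development}

Let~$\F_\eps:=\E_\eps$ in~$X_g\cap Y_\kappa$ and~$\F_\eps:=+\infty$ in the rest of~$X$. Set~$\F^{(1)}_\eps:=\F_\eps/\eps$ and
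\[
\F^{(0)}(u):=\begin{cases}
\displaystyle\chi_{(1/2,1)}(s)\int_\Omega W(u(x))\,dx&\text{if }u\in X\cap Y_\kappa,\\[2mm]
+\infty&\text{otherwise}.
\end{cases}
\]
Since~$\min\F^{(0)}=0$, the following is a development of order one in the sense of Anzellotti and Baldo~\cite{AnB}. It is the main result, and corresponds to Theorems~1.5 and~1.6 of~\cite{DPVV}.

\begin{theorem}\label{THM:main}
In settings~{\rm(A)} and~{\rm(B)}, as~$\eps\searrow0$, the functionals~$\F_\eps$ and~$\F_\eps^{(1)}$ $\Gamma$-converge in~$X$ to~$\F^{(0)}$ and~$\F^{(1)}$, respectively. In particular,
\[
\F_\eps=_\Gamma\F^{(0)}+\eps\F^{(1)}+o(\eps).
\]
\end{theorem}

\begin{remark}
We make two points explicit that are left tacit in~\cite{DPVV}. First, $W$ must be positive also outside~$[-1,1]$, since a further well would be a further phase. Second, $Y_\kappa$ is closed in~$X$, so for~$\kappa>0$ the limit~$\F^{(0)}$ is necessarily~$+\infty$ outside~$Y_\kappa$. The second-order counterexample of~\cite{DPVV} is a separate result, which we do not revisit.
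\end{remark}

The difficulty lies in setting~(B). The proof in~\cite{DPVV} first constructs~$w_0$, for~$s=\frac12$ through a limit~$s\searrow\frac12$, and establishes its decay and regularity. It then glues a given sequence to~$w_0$ by an interpolation result, and relies on~\cite{SV} for the interior jumps.

Here no sequence is glued to a layer. The observation is that a function which passes from below a level~$t$ to above a level~$t'>t$ must do so in one step of length~$h$ on a set of measure at least about~$h-|\{t<u\le t'\}|$. For monotone functions this bound is an equality. Integrating it in~$t$, $t'$ and~$h$ gives the sharp lower bound, at interior and boundary points alike, for all~$s\in\left[\frac12,1\right)$. Only levels between the two limiting values enter, which is why the sign constraint is not needed. For the upper bound, almost optimal profiles suffice.

Several ideas come from earlier work. The decomposition of a nonlocal energy over pairs of level sets, and the expression of the energy of a monotone function through its inverse, go back to Alberti and Bellettini~\cite{AB1} and Alberti~\cite{Al}. Inequality~\eqref{key} below is a localized, approximate form of the estimate behind monotone rearrangement on the line. Compactness by mollification is as in~\cite{AB2}. Without exterior data, the one-dimensional limit was computed in~\cite{ABS} for~$s=\frac12$, using the rearrangement theorem of~\cite{GR}, and in~\cite{GP,Go,PV} for other exponents; see~\cite{Br,GaPa} for recent extensions. In setting~(A) our argument is that of~\cite{SV,DPVV}, and we include it for completeness.

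\subsection{Organization of the paper}

Section~\ref{sec:zero} treats~$\F^{(0)}$, and Section~\ref{sec:small} treats setting~(A). In setting~(B), Section~\ref{sec:levels} introduces the level-set formula, and Sections~\ref{sec:liminf} and~\ref{sec:limsup} contain the lower and upper bounds. This completes the proofs of Theorems~\ref{THM:min} and~\ref{THM:main}. Theorem~\ref{THM:layer} is proved in Section~\ref{sec:layer}.

\section{Computation of~$\F^{(0)}$}\label{sec:zero}

We use the following facts throughout. The map~$u\mapsto u(A)^{1/2}$ is a seminorm, and~$u(Q_\Omega)<+\infty$ if~$u$ is bounded and Lipschitz. Hence a bounded function equal to~$g$ in~$\Omega^c$ lies in~$X_g$ if and only if~$u(Q_\Omega)<+\infty$. Truncation at the levels~$\pm1$ preserves~$X_g\cap Y_\kappa$ and does not increase~$\E_\eps$.

\begin{lemma}\label{L:zero}
$\F_\eps$ $\Gamma$-converges to~$\F^{(0)}$.
\end{lemma}

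\begin{proof}
We have~$\eps\tilde a_\eps\to0$ and~$\eps\tilde b_\eps\to\chi_{(1/2,1)}(s)$. The $\liminf$ inequality thus follows from Fatou's Lemma and the closedness of~$Y_\kappa$. Also, $\F_\eps(v)\to\F^{(0)}(v)$ for every bounded Lipschitz~$v\in X_g\cap Y_\kappa$. By a diagonal argument, it is enough to approximate each~$u\in X\cap Y_\kappa$ by such functions~$v_j$, with~$\limsup_j\int_\Omega W(v_j)\le\int_\Omega W(u)$.

Replacing~$u$ by~$\sgn u$ in~$\{|u|>M\}$, with~$M\to+\infty$, we may suppose that~$u$ is bounded. Take uniformly bounded Lipschitz functions~$v_j$, equal to~$g$ in~$\Omega^c$, that converge to~$u$ a.e. in~$\Omega$. If~$\kappa>0$, choose them equal to~$g(\bar x_k)$ at both ends of~$\Omega\cap B_\kappa(\bar x_k)$, and truncate them in this interval at the level~$g(\bar x_k)$, so that they obey the same bound as~$u$. Dominated convergence concludes the proof.
\end{proof}

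\section{Asymptotic development for~$s\in\left(0,\frac12\right)$}\label{sec:small}

\begin{proposition}\label{P:small}
In setting~{\rm(A)}, $\F_\eps^{(1)}$ $\Gamma$-converges to~$\F^{(1)}$. Every sequence with~$|u_j|\le1$ and~$\sup_j\F^{(1)}_{\eps_j}(u_j)<+\infty$ is precompact in~$X$.
\end{proposition}

\begin{proof}
Suppose that~$\eps_j\searrow0$, that~$u_j\to u$ a.e. in~$\Omega$, and that~$\F^{(1)}_{\eps_j}(u_j)$ is bounded. Since~$\tilde b_\eps\to+\infty$, Fatou's Lemma gives~$|u|=1$ a.e. in~$\Omega$, and then~$\F^{(1)}(u)\le\liminf_ju_j(Q_\Omega)$. Conversely, if~$\F^{(1)}(u)<+\infty$, the function equal to~$u$ in~$\Omega$ and to~$g$ in~$\Omega^c$ lies in~$X_g$, and~$\F_\eps^{(1)}$ takes the value~$\F^{(1)}(u)$ on it for every~$\eps$. The last claim is the compactness of the embedding of~$H^s(\Omega)$ in~$L^2(\Omega)$, see~\cite[Theorem~7.1]{DNPV}.
\end{proof}

\section{Level sets and profiles for~$s\in\left[\frac12,1\right)$}\label{sec:levels}

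From now on we are in setting~(B), so that~$\tilde a_\eps\to0$. For a function~$u$ on an interval~$I$, levels~$t<t'$ and~$h>0$, let
\[
N_u(t,t',h):=\big|\{x\in I:\ x+h\in I,\ u(x)\le t,\ u(x+h)>t'\}\big|.
\]
For~$p<q$, the triangle~$\{(t,t'):p\le t<t'<q\}$ has area~$\frac12(q-p)^2$. Fubini's Theorem therefore gives
\begin{equation}\label{cake}
u(I,I)\ge4\iint_{\{t<t'\}}\int_0^{+\infty}\frac{N_u(t,t',h)}{h^{1+2s}}\,dh\,dt\,dt',
\end{equation}
with equality if~$u$ is non-decreasing.

For the rest of this section, let~$s>\frac12$ and~$\gamma\in(-1,1]$. For~$\theta>0$ and~$d\ge0$,
\begin{equation}\label{integral}
4\int_0^{+\infty}\frac{(\theta h-d)^+}{h^{1+2s}}\,dh=k_s\,\theta^{2s}d^{1-2s},\qquad k_s:=\frac2{s(2s-1)},
\end{equation}
where~$0^{1-2s}:=+\infty$. We denote by~$\LL$ the Lebesgue measure on~$(-1,\gamma)$ and, for a finite Borel measure~$\mu$ on~$(-1,\gamma)$, we set
\[
J(\mu):=k_s\iint_{\{-1<t<t'<\gamma\}}\mu((t,t'])^{1-2s}\,dt\,dt'+\int W\,d\mu.
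\]

\begin{lemma}\label{L:measure}
If~$\mu\ge\delta\LL$ for some~$\delta>0$, then~$\Psi(-1,\gamma)\le J(\mu)$. Moreover, $0<\Psi(-1,\gamma)<+\infty$.
\end{lemma}

\begin{proof}
For~$w\in\PP(-1,\gamma)$ and Borel sets~$T\subset(-1,\gamma)$, let~$\mu_w(T):=|\{w\in T\}|$. The superlevel sets of~$w$ are half-lines, so~$N_w(t,t',h)=(h-\mu_w((t,t']))^+$ for~$-1<t<t'<\gamma$. By~\eqref{cake} with~$I=\R$ and~\eqref{integral},
\begin{equation}\label{GJ}
\G_s(w,\R^-)=J(\mu_w)+W(\gamma)\,|\{w=\gamma\}\cap\R^-|.
\end{equation}

Given~$\mu\ge\delta\LL$, put~$\xi(t):=-\mu((t,\gamma))$. This function is right-continuous, tends to~$0$ as~$t\nearrow\gamma$, and satisfies~$\xi(t')-\xi(t)=\mu((t,t'])\ge\delta(t'-t)$. Its generalized inverse
\[
w(x):=-1+\big|\{t\in(-1,\gamma):\ \xi(t)<x\}\big|
\]
is therefore a profile, with Lipschitz constant at most~$1/\delta$. Also, $w<\gamma$ in~$\R^-$ and~$\{w>t\}=(\xi(t),+\infty)$. Thus~$\mu_w=\mu$, and~\eqref{GJ} gives the first claim.

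Since~$1-2s>-1$, we have~$J(\LL)<+\infty$. Finally, fix~$-1<\alpha<\beta<\gamma$. For any~$\mu$, with~$d:=\mu([\alpha,\beta])$,
\[
J(\mu)\ge\tfrac12k_s(\beta-\alpha)^2d^{1-2s}+d\min_{[\alpha,\beta]}W.
\]
The right-hand side has a positive infimum in~$d$, so~$\Psi(-1,\gamma)>0$ by~\eqref{GJ}.
\end{proof}

\section{Bounding the energy from below for~$s\in\left[\frac12,1\right)$}\label{sec:liminf}

In this section, $\eps=\eps_j\searrow0$, and~$C$ denotes constants independent of~$j$.

\subsection{Compactness}

\begin{lemma}\label{L:compact}
If~$|u_j|\le1$ and~$\F^{(1)}_{\eps}(u_j)\le C$, then a subsequence converges in~$X$ to~$\chi_E-\chi_{E^c}$, with~$\per(E,\Omega)<+\infty$.
\end{lemma}

\begin{proof}
Let~$\lambda:=1/\tilde b_\eps$, let~$\chi_j$ be the characteristic function of~$\Omega\cap\{u_j>0\}$, and set
\[
\omega(h):=\int_\R|\chi_j(x+h)-\chi_j(x)|\,dx,\qquad
q(h):=\int_{\Omega\cap(\Omega-h)}|u_j(x+h)-u_j(x)|^2\,dx.
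\]
If~$u_j(x)\le0<u_j(y)$, then~$|u_j(x)|\le\frac12$ or~$|u_j(x)-u_j(y)|\ge\frac12$. The potential energy gives~$|\Omega\cap\{|u_j|\le\frac12\}|\le C\lambda$. Therefore, for~$h>0$,
\[
\omega(h)\le2h+4q(h)+C\lambda,\qquad\text{while}\qquad\tilde a_\eps\int_0^{+\infty}\frac{q(h)}{h^{1+2s}}\,dh\le C.
\]
As~$\eps\searrow0$, the quantity~$\tilde a_\eps\int_\lambda^{\sqrt\lambda}h^{-2s}\,dh$ tends to~$\frac1{2s-1}$ if~$s>\frac12$, and to~$\frac12$ if~$s=\frac12$. So, for large~$j$, there is~$\ell\in(\lambda,\sqrt\lambda)$ with~$q(\ell)\le C\ell$, and hence~$\omega(\ell)\le C\ell$.

The averages~$f_j(x):=\frac1\ell\int_0^\ell\chi_j(x+h)\,dh$ satisfy~$\|f_j'\|_{L^1(\R)}=\omega(\ell)/\ell\le C$ and
\[
\|f_j-\chi_j\|_{L^1(\R)}\le\frac1\ell\int_0^\ell\omega(h)\,dh\le C\ell+\frac{C\ell^{2s}}{\tilde a_\eps}\le C\sqrt\lambda+\frac{C\lambda^s}{\tilde a_\eps}\longrightarrow0.
\]
By compactness in~$BV$, a subsequence of~$\chi_j$ converges in~$L^1$ to some~$\chi_E\in BV(\R)$. Since~$|u_j|\le1$ and~$\int_\Omega W(u_j)\to0$, we also have~$u_j-(2\chi_j-1)\to0$ in~$L^1(\Omega)$.
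\end{proof}

\subsection{Contribution of a single jump}

The next result is the core of the proof. Case~(a) describes an interior jump, and case~(b) a boundary point.

\begin{proposition}\label{P:jump}
Let~$\gamma\in(-1,1]$, let~$I\ni0$ be a bounded open interval, and write~$I^\pm:=I\cap\R^\pm$. Let~$u_j\to-1$ in measure in~$I^-$, and assume one of the following:
\begin{itemize}
\item[(a)] $\gamma=1$, $u_j\to1$ in measure in~$I^+$, and~$A:=I$;
\item[(b)] $g(0)=\gamma$, $u_j=g$ a.e. in~$I^+$, and~$A:=I^-$.
\end{itemize}
Then the energies~$e_j:=\tilde a_\eps\,u_j(I,I)+\tilde b_\eps\int_AW(u_j)\,dx$ satisfy
\[
\liminf_{j\to+\infty}e_j\ge\Psi(-1,\gamma).
\]
\end{proposition}

\begin{proof}
We may suppose that~$e_j$ is bounded. Fix~$-1<\alpha<\beta<\gamma$. Shrinking~$I$, we may also suppose that~$I=(-2r,2r)$ and, in case~(b), that~$g>\beta$ in~$I^+$. Then, in both cases,
\[
\theta_j:=1-\frac{|\{u_j>\alpha\}\cap I^-|+|\{u_j\le\beta\}\cap I^+|}r\longrightarrow1,
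\]
and the measure~$\nu_j(T):=\eps^{-1}|\{x\in I:\ u_j(x)\in T\cap(\alpha,\beta]\}|$ satisfies
\begin{equation}\label{pot}
\eps\int W\,d\nu_j\le\int_AW(u_j)\,dx.
\end{equation}

\smallskip\noindent\textbf{Step 1} (Pairs of level sets). We claim that, for~$\alpha<t<t'<\beta$ and~$0<h<r$,
\begin{equation}\label{key}
N_{u_j}(t,t',h)\ge\theta_jh-\eps\nu_j((t,t']).
\end{equation}
Let~$B:=\{x\in I:u_j(x)>t'\}$. The characteristic function of the set that defines~$N_{u_j}$ is at least
\[
\chi_B(x+h)-\chi_B(x)-\chi_{\{t<u_j\le t'\}}(x).
\]
Integrate this in~$x\in(y,z)$, where~$y\in(-2r,-r)$ and~$z\in(0,r)$. The first two terms telescope, and we get
\[
N_{u_j}(t,t',h)\ge h-|(z,z+h)\setminus B|-|(y,y+h)\cap B|-\eps\nu_j((t,t']).
\]
The averages of the two middle terms in~$z$ and in~$y$ are at most~$\frac hr|I^+\setminus B|$ and~$\frac hr|I^-\cap B|$. This proves~\eqref{key}. By~\eqref{cake},
\begin{equation}\label{key2}
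u_j(I,I)\ge4\iint_{\{\alpha<t<t'<\beta\}}\int_0^r\frac{\big(\theta_jh-\eps\nu_j((t,t'])\big)^+}{h^{1+2s}}\,dh\,dt\,dt'.
\end{equation}

\smallskip\noindent\textbf{Step 2} (The case~$s=\frac12$). By~\eqref{pot}, $\eps\nu_j((\alpha,\beta])\le\lambda_j:=C\eps|\ln\eps|$. For large~$j$, \eqref{key2} then gives
\[
u_j(I,I)\ge2(\beta-\alpha)^2\int_{\lambda_j}^r\frac{\theta_jh-\lambda_j}{h^2}\,dh\ge2(\beta-\alpha)^2\Big(\theta_j\ln\frac r{\lambda_j}-1\Big).
\]
Dividing by~$|\ln\eps|$, we obtain~$\liminf_je_j\ge2(\beta-\alpha)^2$. Now let~$\alpha\searrow-1$ and~$\beta\nearrow\gamma$.

\smallskip\noindent\textbf{Step 3} (The case~$s>\frac12$). Extending the inner integral in~\eqref{key2} to~$(0,+\infty)$ adds at most~$\int_r^{+\infty}h^{-2s}\,dh\le C$. Thus, by~\eqref{integral} and~\eqref{pot}, for large~$j$,
\[
e_j\ge\theta_j^{2s}\left[k_s\iint_{\{\alpha<t<t'<\beta\}}\nu_j((t,t'])^{1-2s}\,dt\,dt'+\int W\,d\nu_j\right]-C\eps^{2s-1}.
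\]
For any~$\delta>0$, the bracket is at least~$J(\nu_j+\delta\LL)-\eta$, where
\[
\eta:=k_s\,\delta^{1-2s}\iint_\Delta(t'-t)^{1-2s}\,dt\,dt'+\delta\int_{-1}^\gamma W(t)\,dt
\]
and~$\Delta$ is the set of pairs~$-1<t<t'<\gamma$ with~$t\le\alpha$ or~$t'\ge\beta$. Lemma~\ref{L:measure} yields~$\liminf_je_j\ge\Psi(-1,\gamma)-\eta$. Finally, $\eta\to0$ if we first let~$\alpha\searrow-1$ and~$\beta\nearrow\gamma$, and then~$\delta\searrow0$.
\end{proof}

\subsection{Proof of the $\liminf$ inequality}

\begin{proposition}\label{P:liminf}
If~$u_j\to u$ in~$X$, then~$\liminf_j\F^{(1)}_{\eps_j}(u_j)\ge\F^{(1)}(u)$.
\end{proposition}

\begin{proof}
We may suppose that the energies are bounded. Then~$u\in Y_\kappa$ and, by Fatou's Lemma, $|u|=1$ a.e. in~$\Omega$. After truncation, $|u_j|\le1$, and Lemma~\ref{L:compact} shows that~$u$ has finitely many jumps in~$\Omega$.

Take small disjoint intervals~$I$ centered at these jumps and at~$\bar x_1$ and~$\bar x_2$. The squares~$I\times I$ are disjoint. They lie in~$Q_\Omega$, except for the two squares~$(I\setminus\Omega)^2$, which contribute~$\tilde a_\eps\,g(I\setminus\Omega,I\setminus\Omega)\to0$.

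We apply Proposition~\ref{P:jump} in each~$I$, after a translation and, if needed, a reflection in~$x$ or the change~$(u,g,W)\mapsto(-u,-g,W(-\,\cdot))$. Each jump contributes at least~$c_\star$. Each endpoint contributes at least~$\Psi(u(\bar x_k),g(\bar x_k))$, which is trivial when~$u(\bar x_k)=g(\bar x_k)$. Summing gives the claim.
\end{proof}

We also record that the infimum in~\eqref{Psi} does not change if the class of competitors is enlarged.

\begin{corollary}\label{C:relax}
Let~$s>\frac12$ and~$\gamma\in(-1,1]$. If~$w$ is measurable, $w=\gamma$ in~$\R^+$ and~$w(-\infty)=-1$, then~$\G_s(w,\R^-)\ge\Psi(-1,\gamma)$. If~$w(\pm\infty)=\pm1$, then~$\G_s(w,\R)\ge c_\star$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{P:jump} to~$u_j(x):=w(x/\eps_j)$, with~$g\equiv\gamma$ in the first case. By scaling, $e_j$ is at most the energy of~$w$.
\end{proof}

\section{Bounding the energy from above for~$s\in\left[\frac12,1\right)$}\label{sec:limsup}

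\subsection{Proof of the $\limsup$ inequality}

\begin{proposition}\label{P:limsup}
If~$\F^{(1)}(u)<+\infty$ and~$\eta>0$, there exist~$u_\eps\to u$ in~$X$ such that~$\limsup_{\eps\searrow0}\F_\eps^{(1)}(u_\eps)\le\F^{(1)}(u)+\eta$.
\end{proposition}

\begin{proof}
Extend~$u|_\Omega$ to a step function~$\bar u$, equal to~$g(\bar x_1)$ to the left of~$\Omega$ and to~$g(\bar x_2)$ to the right. Let~$x_0<\dots<x_{N+1}$ be the endpoints of~$\Omega$ together with the jumps of~$u$, and let~$3\rho$ be their least mutual distance.

For each~$i$, we reflect and translate a profile to obtain a monotone Lipschitz function~$w_i$ that goes from~$\bar u(x_i^-)$ to~$\bar u(x_i^+)$ within a bounded interval~$T_i$ with endpoint~$0$. We place~$T_i$ so that~$x_i+\eps T_i$ lies on the side of~$x_i$ facing the midpoint of~$\Omega$ (on either side, if~$x_i$ is the midpoint). If~$s=\frac12$, any profiles will do. If~$s>\frac12$, we choose them so that
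\begin{equation}\label{almost}
\sum_i\Big[w_i(\R,\R)+\int_{T_i}W(w_i)\,dx\Big]\le\F^{(1)}(u)+\eta.
\end{equation}

Take~$\eps$ with~$\eps|T_i|<\rho$ for all~$i$. Define~$v_\eps(x):=w_i((x-x_i)/\eps)$ in~$x_i+\eps T_i$, and~$v_\eps:=\bar u$ elsewhere. Let~$u_\eps:=v_\eps$ in~$\Omega$ and~$u_\eps:=g$ in~$\Omega^c$. Then~$u_\eps\in X_g$ and~$u_\eps\to u$.

Moreover, $u_\eps\in Y_\kappa$ for small~$\eps$. Indeed, $u$ has no jump in~$\Omega\cap B_\kappa(\bar x_k)$, and the interior transitions stay out of this set because they face the midpoint. The transition at~$\bar x_k$ takes values between~$g(\bar x_k)$ and~$u(\bar x_k)$.

The potential term of~$\F_\eps^{(1)}(u_\eps)$ equals~$\eps\tilde b_\eps\sum_i\int_{T_i}W(w_i)\,dx$. For the kinetic term, note that~$u_\eps-v_\eps$ is a bounded Lipschitz function independent of~$\eps$. Hence
\[
\big(\tilde a_\eps\,u_\eps(Q_\Omega)\big)^{1/2}\le\big(\tilde a_\eps\,v_\eps(Q_\Omega)\big)^{1/2}+o(1).
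\]
The pairs with~$|x-y|\ge\rho$ give a bounded contribution to~$v_\eps(Q_\Omega)$, and an interval shorter than~$\rho$ meets at most one transition. By scaling,
\[
v_\eps(Q_\Omega)\le\eps^{1-2s}\sum_iw_i\big(\{|x-y|<\rho/\eps\}\big)+C.
\]
If~$s>\frac12$, the claim now follows from~\eqref{almost}.

If~$s=\frac12$, let~$\tau_i:=|\bar u(x_i^+)-\bar u(x_i^-)|$. By monotonicity, $\int_\R|w_i(x+h)-w_i(x)|\,dx=\tau_ih$ for~$h>0$, and the integrand is at most~$\min\{\tau_i,Ch\}$. Therefore
\[
w_i\big(\{|x-y|<\rho/\eps\}\big)\le2\int_0^{\rho/\eps}\frac{\tau_i\min\{\tau_i,Ch\}}h\,dh\le2\tau_i^2|\ln\eps|+C.
\]
Since~$\eps\tilde b_\eps\to0$ and~$\sum_i2\tau_i^2=\F^{(1)}(u)$, the claim follows again.
\end{proof}

\subsection{Proof of Theorems~\ref{THM:min} and~\ref{THM:main}}

Theorem~\ref{THM:main} follows from Lemma~\ref{L:zero} and Propositions~\ref{P:small}, \ref{P:liminf} and~\ref{P:limsup}, with a diagonal argument in~$\eta$.

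For Theorem~\ref{THM:min}, the bounds on~$\Psi$ are in Lemma~\ref{L:measure} if~$s>\frac12$, and are evident if~$s=\frac12$. We have~$m_1^\kappa<+\infty$: in setting~(A), take~$u\equiv1$ and recall that~$\chi_\Omega\in H^s(\R^n)$; in setting~(B), take a function in~$Y_\kappa$ with values~$\pm1$ and at most one jump. Recovery sequences give~$\limsup_\eps m_\eps^\kappa/\eps\le m_1^\kappa$.

Conversely, choose~$u_j$ with~$|u_j|\le1$ and~$\F^{(1)}_{\eps_j}(u_j)\to\liminf_\eps m_\eps^\kappa/\eps$. By Proposition~\ref{P:small} or Lemma~\ref{L:compact}, a subsequence converges in~$X$. The $\liminf$ inequality then gives~$\liminf_\eps m_\eps^\kappa/\eps\ge m_1^\kappa$.\qed

\section{The boundary layer and proof of Theorem~\ref{THM:layer}}\label{sec:layer}

We now work under the assumptions of Theorem~\ref{THM:layer}. Let~$\langle\cdot,\cdot\rangle$ be the symmetric bilinear form associated with~$u\mapsto u(\R,\R)$. We normalize
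\[
(-\Delta)^sv(x):=4\,\mathrm{P.V.}\int_\R\frac{v(x)-v(y)}{|x-y|^{1+2s}}\,dy,\qquad\text{so that}\qquad2\langle f,v\rangle=\int_\R f\,(-\Delta)^sv\,dx
\]
for smooth bounded~$v$ and compactly supported~$f\in H^s(\R)$.

We use one known result, namely \cite[Theorem~2]{PSV} applied to~$W/2$. It provides a strictly increasing~$u_0\in C^2(\R)$, with~$|u_0(x)-\sgn x|\le C|x|^{-2s}$ for large~$|x|$, that minimizes~$\G_s(\cdot,A)$ for its own exterior values in every bounded interval~$A$. Let~$u_\gamma$ be the translate of~$u_0$ with~$u_\gamma(0)=\gamma$.

\subsection{Existence}

Fix a smooth non-decreasing~$\zeta\in X_\gamma$ with~$\zeta=-1$ in~$(-\infty,-1]$. Then~$(-\Delta)^s\zeta$ is bounded and of order~$|x|^{-2s}$ at infinity, so it lies in~$L^2(\R)$. For~$w\in X_\gamma$ with~$f:=w-\zeta\in H^s(\R)$, define the renormalized energy
\[
\Phi(w):=f(\R,\R)+\int_\R f\,(-\Delta)^s\zeta\,dx+\int_{\R^-}W(w)\,dx.
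\]
It is finite, since~$W(w)\le C(w+1)^2$. Under perturbations supported in~$(-R,0)$, it changes by the same amount as~$\G_s(\cdot,(-R,0))$. If~$s>\frac12$, then~$\Phi(w)=\G_s(w,\R^-)-\zeta(\R,\R)$.

We minimize~$\Phi$ under the further constraint~$w\le u_\gamma$, which is met by~$\min\{\zeta,u_\gamma\}$. In this class, $|f|$ is dominated by a fixed function of~$L^2(\R)$. A minimizing sequence is therefore bounded in~$\zeta+H^s(\R)$, and a subsequence converges a.e. By Fatou's Lemma and dominated convergence, its limit~$w_0$ attains the minimum.

We claim that
\begin{equation}\label{free}
\begin{gathered}
\Phi(w_0)\le\Phi(v)\quad\text{for all~$v\in X_\gamma$ such that}\\
\text{$v-\zeta\in H^s(\R)$ and~$v\le u_\gamma$ outside some~$A=(-R,0)$.}
\end{gathered}
\end{equation}
Indeed, a pointwise comparison of the integrands gives
\[
\G_s(\min\{v,u_\gamma\},A)+\G_s(\max\{v,u_\gamma\},A)\le\G_s(v,A)+\G_s(u_\gamma,A).
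\]
Since~$\max\{v,u_\gamma\}$ is a competitor for~$u_\gamma$, we obtain~$\Phi(v)\ge\Phi(\min\{v,u_\gamma\})\ge\Phi(w_0)$. In particular, $w_0$ is a minimizer in~$X_\gamma$.

\subsection{Comparison}

The following lemma adapts the min--max argument of~\cite[Section~3]{PSV} to a half-line.

\begin{lemma}\label{L:comparison}
If~$u$ and~$w$ are minimizers in~$X_\gamma$ and~$\tau>0$, then~$u\le u_\gamma$ and~$u\le w(\cdot+\tau)$ a.e.
\end{lemma}

\begin{proof}
Let~$v$ be either~$u_\gamma$ or~$w(\cdot+\tau)$. Fix~$\varphi\in C^\infty_0((-2,2),[0,1])$ with~$\varphi=1$ in~$[-1,1]$. For large~$R$, set
\[
\eta_R:=1+\sup_{(-\infty,-R]}\max\{u,v\},\qquad\psi(x):=\eta_R\big(1-\varphi(x/R)\big),\qquad z:=u-v-\psi.
\]
Then~$\eta_R\to0$ as~$R\to+\infty$. The function~$f:=z^+$ satisfies~$0\le f\le(u-v)^+$ and vanishes in~$(-\infty,-2R]$ and in~$\R^+$. Hence~$f\in H^s(\R)$, and~$u-f$ and~$v+f$ are competitors for~$u$ and~$v$. Adding the two minimality inequalities, we find that
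\[
0\le2\langle f,f-u+v\rangle+\int_{\{f>0\}}\big[W(u-f)+W(v+f)-W(u)-W(v)\big]\,dx.
\]
The last integrand vanishes for~$x>-R$, where~$f=u-v$. For~$x\le-R$ it is nonpositive, because~$W$ is convex near~$-1$. Since~$f-u+v=z^--\psi$ and~$s\ge\frac12$,
\begin{align*}
4\iint_{\R^2}\frac{z^+(x)\,z^-(y)}{|x-y|^{1+2s}}\,dx\,dy&=-2\langle z^+,z^-\rangle\le-2\langle f,\psi\rangle\\
&\le2\eta_RR^{1-2s}\|(-\Delta)^s\varphi\|_{L^1(\R)}\longrightarrow0.
\end{align*}
By Fatou's Lemma, $u-v$ does not change sign.

If~$v=u_\gamma$, then~$u<v$ in~$\R^+$, and so~$u\le u_\gamma$. If~$v=w(\cdot+\tau)$, then~$u\le u_\gamma<\gamma=v$ in~$(-\tau,0)$, and so~$u\le v$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:layer}}

Letting~$\tau\searrow0$ in Lemma~\ref{L:comparison} gives uniqueness, and the choice~$u=w=w_0$ shows that~$w_0$ is non-decreasing. The bound~$w_0\le u_\gamma$ gives the decay and~$w_0<\gamma$ in~$\R^-$. It also shows that small smooth perturbations with compact support in~$\R^-$ respect the constraint~$w\le\gamma$. As truncation at~$-1$ does not increase the energy, $w_0$ solves the equation weakly.

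Suppose that~$w_0$ is constant in an interval of~$\R^-$. There, $(-\Delta)^sw_0$ is defined pointwise, and it is strictly decreasing because~$w_0$ is non-decreasing and not constant in~$\R$. But the equation forces it to be constant. Hence~$w_0$ is strictly increasing in~$\R^-$, and so~$w_0>-1$.

It remains to prove~\eqref{value}. If~$s>\frac12$, every profile is admissible in~\eqref{free}, so~$\G_s(w_0,\R^-)\le\Psi(-1,\gamma)$. Corollary~\ref{C:relax} gives the opposite inequality for every element of~$X_\gamma$.

If~$s=\frac12$, the pairs with one point in~$(-R,-1)$ and the other in~$\R^+$ contribute exactly~$2(1+\gamma)^2\ln R$ to~$\zeta(Q_{(-R,0)})$, and the remaining pairs contribute~$O(1)$. Since~$w_0-\zeta\in H^{1/2}(\R)$ and~$\int_{\R^-}W(w_0)<+\infty$, the triangle inequality shows that the limit in~\eqref{value} equals~$2(1+\gamma)^2$.\qed

\begin{remark}
Theorem~1.3 of~\cite{DPVV} also lists H\"older estimates for~$w_0$. They are derived there from the equation and the decay by linear regularity theory, such as~\cite{ROS}. We do not need them and do not repeat their proof.
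\end{remark}

\end{document}
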